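\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate]{label=\normalfont(\roman*)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Anticanonical Embeddings of Fano Manifolds and Perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Fano manifolds, in every dimension at least six, whose anticanonical bundle is very ample but whose anticanonical embedding is not projectively normal. The failure persists throughout their deformation families. The construction attaches to each finite graph an anticanonically embedded Fano manifold, which is projectively normal precisely when the graph is perfect. It follows that any finite set of integers greater than one occurs as the set of degrees in which normality fails. We also give examples of Picard number one.
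\end{abstract}

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

Let $X$ be a Fano manifold such that $-K_X$ is very ample. This article concerns the following question: \emph{must the anticanonical embedding of $X$ be projectively normal?} The answer is yes in dimension at most three. For threefolds this goes back to Iskovskikh, and follows from Noether's theorem applied to a canonical curve section; see \cite{IP99}. For toric $X$ a positive answer is predicted by Oda's conjecture \cite{Oda08}. In higher dimension projective normality is imposed as a separate hypothesis, as in Suzuki's theorem on birational superrigidity \cite{Suz21} and in the strong Fano varieties of Kalck--Pavic \cite{KP26}. We show that the answer is no, and describe the ways in which normality can fail.

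For a Fano manifold $X$ and an integer $k \geq 1$, set
\[
\delta_k(X) := \dim \coker\big(\Sym^k H^0(X,-K_X) \to H^0(X,-kK_X)\big).
\]
If $-K_X$ is very ample, the anticanonical embedding is \emph{$k$-normal} when $\delta_k(X)=0$. It is projectively normal when this holds for all $k$.

\begin{thm}
\label{thm:main}
For every $n \geq 6$ there is a Fano manifold $X$ of dimension $n$ such that $-K_X$ is very ample and $\delta_2(X)>0$. Moreover $\delta_2(Y)>0$ for every Fano manifold $Y$ deformation equivalent to $X$.
\end{thm}

Our examples are finite covers of products of projective spaces. In \S\ref{sec:covers} we construct these covers, and in \S\ref{sec:multiplication} we compute every $\delta_k$ as a sum over an explicit finite set of lattice points. In \S\ref{sec:deformations} we give a criterion for the construction to account for all small deformations. In \S\ref{sec:graphs} we choose the branch divisors according to a graph, which turns $k$-normality into a colouring problem. Recall that a graph is \emph{perfect} if the chromatic number of each induced subgraph is equal to its clique number.

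\begin{thm}
\label{thm:graphs}
To each finite graph $\Gamma$ one can associate a Fano manifold $X_\Gamma$, with very ample anticanonical bundle, such that the following hold.
\begin{enumerate}
\item $\delta_k(X_\Gamma)>0$ if and only if $\Gamma$ has an induced subgraph with clique number at most $k$ and chromatic number greater than $k$. In particular $X_\Gamma$ is projectively normal if and only if $\Gamma$ is perfect.
\item For every finite set $S \subset \ZZ_{\geq 2}$ there is a graph $\Gamma$ such that $\{k : \delta_k(X_\Gamma)>0\} = S$. The same equality holds for every small deformation of $X_\Gamma$.
\end{enumerate}
\end{thm}

Thus $k$-normality of an anticanonical embedding does not imply $(k+1)$-normality, for any $k$. The phenomenon also occurs in Picard number one, where the degree at which normality sets in can grow linearly with the dimension.

\begin{thm}
\label{thm:rank_one}
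For every $d \geq 4$ there is a Fano manifold $X$ of dimension $2d$ and Picard number one such that $-K_X$ is very ample, and $\delta_k(X)>0$ if and only if $2 \leq k \leq d-2$.
\end{thm}

These results do not close the subject. We do not know the answer in dimensions four and five, or for manifolds of Picard number one and index one. We also make no progress on Oda's conjecture itself, whose current status is described in \cite{HH26}.

The closest earlier examples known to us are singular toric varieties. Bruns--Gubeladze \cite{BG02} found a very ample lattice polytope which is not normal, and the degrees in which normality fails for such polytopes are studied by Beck--Delgado--Gubeladze--Micha{\l}ek \cite{BDGM15} and Laso\'n--Micha{\l}ek \cite{LM17}. In the positive direction, Gallego--Purnaprajna \cite{GP01} prove normality and syzygy results for rational surfaces and certain Fano varieties. Our two ingredients are classical. The first is the decomposition of the sections of a line bundle on a cover; see Pardini \cite{Par91} for abelian covers. The second is the relation between colourings and the polytope defined by the clique inequalities of a graph; see Chv\'atal \cite{Chv75}. What we add is the observation that this polytope governs the anticanonical ring of a \emph{smooth} Fano variety.

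\subsection*{Conventions}
We work over $\CC$, and write line bundles additively. A Fano manifold is a smooth connected projective variety with ample anticanonical bundle. Two Fano manifolds are \emph{deformation equivalent} if they are joined by a chain of smooth families of Fano manifolds over connected bases. We write $[r] := \{1,\ldots,r\}$, and compare vectors in $\ZZ^r$ entrywise. Graphs are simple and have at least one vertex.

%----------------------------------------------------------------------
\section{Covers of products of projective spaces}
\label{sec:covers}
%----------------------------------------------------------------------

In this section we describe the Fano manifolds used throughout the article. We make repeated use of two facts about a product $B$ of projective spaces. First, a line bundle on $B$ has a non-zero section if and only if it is nef, and it is then globally generated. Second, if $M$ and $M'$ are nef, then the map
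\begin{equation}
\label{eq:base}
H^0(B,M)\otimes H^0(B,M') \to H^0(B,M+M')
\end{equation}
is surjective, since every monomial in the target factors.

\begin{dfn}
\label{dfn:datum}
A \emph{covering datum} $\cD$ consists of a product of projective spaces $B$, an ample line bundle $A$ on $B$, non-trivial nef line bundles $L_1,\ldots,L_r$ on $B$, and integers $d_1,\ldots,d_r \geq 2$, such that:
\begin{enumerate}
\item $A-L_v$ is nef for each $v \in [r]$;
\item $-K_B = A + \sum_{v \in [r]} (d_v-1)L_v$.
\end{enumerate}
We set $\Pi := \{t \in \ZZ^r : 0 \leq t_v < d_v \text{ for all } v\}$, and $L_t := \sum_v t_vL_v$ for $t \in \ZZ^r$.
\end{dfn}

Fix a covering datum. Let $p \colon V \to B$ be the total space of $\bigoplus_v L_v$, and let $y_v \in H^0(V,p^*L_v)$ be the tautological sections. Put
\[
G := \bigoplus_{v \in [r]} \bigoplus_{j=0}^{d_v-1} H^0\big(B,(d_v-j)L_v\big).
\]
For $g = (g_{v,j}) \in G$, let $X_g \subset V$ be the subscheme defined by
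\begin{equation}
\label{eq:cover}
y_v^{d_v} + \sum_{j=0}^{d_v-1} g_{v,j}\,y_v^j = 0 \qquad \text{for all } v \in [r].
\end{equation}
Each equation is monic in a single variable. Hence the projection $\pi \colon X_g \to B$ is finite and flat, and
\begin{equation}
\label{eq:push}
\pi_*\cO_{X_g} = \bigoplus_{t \in \Pi} \cO_B(-L_t)\cdot y^t
\end{equation}
as an $\cO_B$-module. The $X_g$ form a flat proper family over $G$, so the set $G^\circ$ of those $g$ for which $X_g$ is smooth is open. We refer to $X_g$, for $g \in G^\circ$, as a \emph{cover of type $\cD$}.

\begin{pro}
\label{pro:fano}
The set $G^\circ$ is non-empty. Every cover $X$ of type $\cD$ is a Fano manifold, and $-K_X = \pi^*A$ is very ample.
\end{pro}

\begin{proof}
Take $g_{v,j}=0$ for $j>0$, and choose the sections $g_{v,0}$ generally. Since each $d_vL_v$ is globally generated, Bertini's theorem shows that the divisors $\{g_{v,0}=0\}$ are smooth and meet transversally. At a point of $X_g$ with $y_v \neq 0$, the $v$th equation has non-zero derivative with respect to $y_v$. The equations with $y_v=0$ have differentials $dg_{v,0}$, which are pulled back from $B$ and are linearly independent. Thus $X_g$ is smooth.

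Now let $X$ be any cover of type $\cD$. For non-zero $t \in \Pi$ the bundle $L_t$ is nef and non-trivial, so $H^0(B,-L_t)=0$. By \eqref{eq:push} we have $H^0(X,\cO_X)=\CC$, and $X$ is connected. Since $K_V = p^*(K_B - \sum_v L_v)$, adjunction gives
\[
K_X = \pi^*\Big(K_B + \sum_v (d_v-1)L_v\Big) = -\pi^*A.
\]

Consider the sections of $p^*A$ on $V$ which lie in $H^0(B,A)$ or in one of the spaces $H^0(B,A-L_v)\cdot y_v$. Those of the first kind have no common zero and define an embedding of $B$. Given $b \in B$, choose $s_0 \in H^0(B,A)$ and $s_v \in H^0(B,A-L_v)$ which do not vanish at $b$. Over a neighbourhood of $b$, the functions $s_vy_v/s_0$ are linear coordinates on the fibres of $p$. So these sections separate points and tangent vectors of $V$. They therefore embed the projective variety $X$.
\end{proof}

%----------------------------------------------------------------------
\section{The multiplication map}
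\label{sec:multiplication}
%----------------------------------------------------------------------

Let $X$ be a cover of type $\cD$. By \eqref{eq:push} and the projection formula,
\begin{equation}
\label{eq:sections}
H^0(X,-kK_X) = \bigoplus_{t \in \Pi} H^0(B,kA-L_t)\cdot y^t.
\end{equation}
We show that each summand either lies in the image of the multiplication map or survives intact in its cokernel.

\begin{dfn}
\label{dfn:hole}
An element $t \in \Pi$ is \emph{$k$-admissible} if $kA-L_t$ is nef. It is \emph{$k$-decomposable} if it is a sum of $k$ elements of $\Pi$ which are $1$-admissible. It is a \emph{$k$-hole} if it is $k$-admissible but not $k$-decomposable.
\end{dfn}

\begin{lem}
\label{lem:down}
Let $m \in \ZZ^r$ be a sum of $k$ elements of $\Pi$ which are $1$-admissible. Then every $t \in \Pi$ with $t \leq m$ is $k$-decomposable.
\end{lem}

\begin{proof}
Write $m = m^1+\cdots+m^k$ as in the statement. By lowering entries we find $0 \leq t^i \leq m^i$ with $t = t^1+\cdots+t^k$. Each $t^i$ lies in $\Pi$. Moreover
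\[
A-L_{t^i} = (A-L_{m^i}) + L_{m^i-t^i}
\]
is a sum of nef line bundles, so $t^i$ is $1$-admissible.
\end{proof}

\begin{pro}
\label{pro:formula}
For every cover $X$ of type $\cD$ and every $k \geq 1$,
\[
\delta_k(X) = \sum_{t \text{ a $k$-hole}} h^0(B,kA-L_t).
\]
In particular $\delta_k(X)>0$ if and only if $\cD$ has a $k$-hole.
\end{pro}

\begin{proof}
The non-zero summands of \eqref{eq:sections} are those indexed by $k$-admissible elements. It is enough to show that the image $W$ of $\Sym^k H^0(X,-K_X)$ is the sum of the summands indexed by $k$-decomposable elements.

Suppose that $t = t^1+\cdots+t^k$ with each $t^i$ being $1$-admissible. By \eqref{eq:base}, the product of the spaces $H^0(B,A-L_{t^i})\cdot y^{t^i}$ is the whole of $H^0(B,kA-L_t)\cdot y^t$. This summand therefore lies in $W$.

Conversely, $W$ is spanned by sections $s\,y^m$, where $m$ is as in Lemma~\ref{lem:down} and $s \in H^0(B,kA-L_m)$. Division by the $v$th polynomial in \eqref{eq:cover} gives an equality
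\[
y_v^{m_v} = \sum_{j=0}^{\min(m_v,d_v-1)} h_j\,y_v^j, \qquad h_j \in H^0\big(B,(m_v-j)L_v\big),
\]
on $X$. Multiplying over $v$, we see that $s\,y^m$ lies in the sum of the summands indexed by $t \in \Pi$ with $t \leq m$. All of these are $k$-decomposable by Lemma~\ref{lem:down}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank_one}]
Take $B = \PP^{2d}$, $A = \cO(3)$, $r=1$, $L_1 = \cO(2)$ and $d_1 = d$. This is a covering datum, since $2d+1 = 3+2(d-1)$. Let $X$ be a cover of this type. A theorem of Lazarsfeld \cite{Laz80} states that a finite cover $X \to \PP^n$ of degree $d$, with $X$ smooth and connected, induces isomorphisms $H^i(\PP^n,\CC) \cong H^i(X,\CC)$ for $i \leq n+1-d$. Here $n+1-d = d+1 \geq 2$, so $X$ has Picard number one.

An integer $t \in \{0,\ldots,d-1\}$ is $k$-admissible if and only if $2t \leq 3k$. The $1$-admissible elements are $0$ and $1$, so $t$ is $k$-decomposable if and only if $t \leq k$. Hence there is a $k$-hole if and only if $k+1 \leq d-1$ and $2(k+1) \leq 3k$, that is, if and only if $2 \leq k \leq d-2$. The theorem now follows from Propositions~\ref{pro:fano} and~\ref{pro:formula}.
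\end{proof}

%----------------------------------------------------------------------
\section{Deformations}
\label{sec:deformations}
%----------------------------------------------------------------------

The numbers $\delta_k$ can jump up at special members of a family. In this section we give a condition which ensures that the holes found above are not caused by such a jump.

\begin{dfn}
\label{dfn:separated}
A covering datum is \emph{separated} if, for each $v \in [r]$, every $t \in \Pi$ such that $d_vL_v - L_t$ is nef satisfies $t_w=0$ for all $w \neq v$.
\end{dfn}

\begin{pro}
\label{pro:complete}
Let $\cD$ be separated, and let $X$ be a cover of type $\cD$. Then every sufficiently small deformation of $X$ is a cover of type $\cD$.
\end{pro}

\begin{proof}
The normal bundle of $X$ in $V$ is $N = \bigoplus_v \pi^*(d_vL_v)$. By \eqref{eq:push},
\[
H^0(X,N) = \bigoplus_{v \in [r]} \bigoplus_{t \in \Pi} H^0(B,d_vL_v-L_t)\cdot y^t.
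\]
As $\cD$ is separated, only powers of $y_v$ contribute to the $v$th summand, and so $H^0(X,N) = G$. Under this identification the Kodaira--Spencer map of the family over $G^\circ$ is, up to sign, the connecting map $H^0(X,N) \to H^1(X,T_X)$. By the completeness theorem of Kodaira--Spencer \cite{KS58}, it suffices to show that this map is surjective. We do so by proving that $H^1(X,T_V|_X)=0$.

If $M$ is a nef line bundle on $B$ then $\pi^*M - K_X$ is ample. Kodaira vanishing gives $H^i(X,\pi^*M)=0$ for all $i>0$. The Euler sequence presents $T_B$ as the quotient of a sum of nef line bundles by a trivial bundle, and hence $H^1(X,\pi^*T_B)=0$. Finally, $T_V|_X$ is an extension of $\pi^*T_B$ by $\bigoplus_v \pi^*L_v$, and the required vanishing follows.
\end{proof}

\begin{pro}
\label{pro:family}
Let $\cD$ be separated, and let $X$ be a cover of type $\cD$. If $Y$ is a Fano manifold deformation equivalent to $X$, then $\delta_k(Y) \geq \delta_k(X)$ for all $k$.
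\end{pro}

\begin{proof}
Fix $k$. In a smooth family of Fano manifolds, Kodaira vanishing shows that the spaces $H^0(-K)$ and $H^0(-kK)$ form vector bundles on the base. So $\delta_k$ is the corank of a map of vector bundles. In particular, on a connected smooth base it takes its minimal value on a dense open set.

Let $Y$ be any Fano manifold, of dimension $n$. By Akizuki--Nakano vanishing,
\[
H^2(Y,T_Y) = H^2\big(Y,\Omega_Y^{n-1}\otimes \cO(-K_Y)\big) = 0.
\]
The base of the Kuranishi family of $Y$ may therefore be taken to be a small ball. Let $\gamma(Y)$ be the minimal value of $\delta_k$ on this ball. This value is attained on a dense open set, so it does not change when the ball is shrunk. Clearly $\gamma(Y) \leq \delta_k(Y)$.

The Kuranishi family is complete at every point near the origin \cite{Kur65}. If $Y'$ is a nearby fibre, the small deformations of $Y'$ are thus exactly the fibres near $Y'$ in this family, and so $\gamma(Y') = \gamma(Y)$. Hence $\gamma$ is constant on each deformation class. By Propositions~\ref{pro:formula} and~\ref{pro:complete} we have $\gamma(X) = \delta_k(X)$. For $Y$ deformation equivalent to $X$ we conclude that $\delta_k(Y) \geq \gamma(Y) = \gamma(X) = \delta_k(X)$.
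\end{proof}

%----------------------------------------------------------------------
\section{Covers associated to graphs}
\label{sec:graphs}
%----------------------------------------------------------------------

Let $\Gamma$ be a graph with vertex set $[r]$. For $T \subseteq [r]$, write $\chi(T)$ and $\omega(T)$ for the chromatic number and the clique number of the subgraph induced on $T$. A \emph{clique system} for $\Gamma$ is a set $\cC$ of non-empty cliques such that every vertex and every edge lies in a member of $\cC$. We put
\[
\omega_\cC(T) := \max_{C \in \cC} |C \cap T|.
\]

\begin{dfn}
\label{dfn:graph}
Given a clique system $\cC$, let $B := \prod_{C \in \cC} \PP^{|C|}$, and let $H_C$ be the pullback of the hyperplane bundle from the factor indexed by $C$. Let $\cD(\Gamma,\cC)$ be given by
\[
A := \sum_{C \in \cC} H_C, \qquad L_v := \sum_{C \ni v} H_C, \qquad d_v := 2.
\]
We write $X_\Gamma$ for a cover of type $\cD(\Gamma,\cC)$ when $\cC$ is the set of all maximal cliques.
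\end{dfn}

This is a covering datum. Indeed each $L_v$ is nef and non-trivial, $A-L_v = \sum_{C \not\ni v} H_C$ is nef, and
\[
A + \sum_v L_v = \sum_{C \in \cC} (|C|+1)H_C = -K_B.
\]
We identify $\Pi = \{0,1\}^r$ with the set of subsets of $[r]$.

\begin{lem}
\label{lem:colour}
Let $\cD = \cD(\Gamma,\cC)$.
\begin{enumerate}
\item A subset $T \subseteq [r]$ is a $k$-hole if and only if $\omega_\cC(T) \leq k < \chi(T)$.
\item Suppose that for all distinct vertices $v$ and $w$ some member of $\cC$ contains $w$ but not $v$. Then $\cD$ is separated.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\[
kA - L_T = \sum_{C \in \cC} \big(k - |C \cap T|\big)H_C,
\]
so $T$ is $k$-admissible if and only if $\omega_\cC(T) \leq k$. The members of $\cC$ are cliques which cover all the edges, so the $1$-admissible subsets are exactly the independent sets of $\Gamma$. Therefore $T$ is $k$-decomposable if and only if it is a disjoint union of $k$ independent sets, some of which may be empty. This means that $\chi(T) \leq k$, which proves (i).

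For (ii), suppose that $T$ contains a vertex $w \neq v$. Choose $C \in \cC$ containing $w$ but not $v$. The coefficient of $H_C$ in $2L_v - L_T$ is negative, so this bundle is not nef.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be a triangle, and let $\cC$ consist of its three edges. Then $B = (\PP^2)^3$ has dimension six. The full vertex set $T$ has $\omega_\cC(T)=2$ and $\chi(T)=3$, so it is a $2$-hole. The datum is separated by Lemma~\ref{lem:colour}(ii).

For $n>6$, replace $B$ by $B \times \PP^{n-6}$ and $A$ by $A \boxtimes \cO(n-5)$, and pull back the bundles $L_v$. The result is a separated covering datum with the same holes. The theorem follows from Propositions~\ref{pro:fano}, \ref{pro:formula} and~\ref{pro:family}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
When $\cC$ is the set of maximal cliques we have $\omega_\cC(T) = \omega(T)$ for all $T$. Part (i) is then immediate from Lemma~\ref{lem:colour} and Propositions~\ref{pro:fano} and~\ref{pro:formula}.

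We turn to (ii). If $S$ is empty we take $\Gamma$ to be a single vertex. Otherwise, for $k \geq 2$ let $\Gamma_k$ be the complement of a cycle of length $2k+1$. Cliques of $\Gamma_k$ are independent sets of the cycle, so $\Gamma_k$ has clique number $k$. Independent sets of $\Gamma_k$ have at most two elements, and the cycle has a matching with $k$ edges, so $\Gamma_k$ has chromatic number $k+1$. A proper induced subgraph of $\Gamma_k$ is the complement of a disjoint union of paths. If these paths have $a_1,a_2,\ldots$ vertices, its clique number and its chromatic number are both $\sum_i \lceil a_i/2 \rceil$.

Let $\Gamma$ be the disjoint union of the graphs $\Gamma_k$ for $k \in S$. For $k \in S$, the vertex set of $\Gamma_k$ is a $k$-hole. Conversely, suppose that $\omega(T) \leq j < \chi(T)$. Both invariants are maxima over the components of $\Gamma$, so there is a $k \in S$ for which $T' := T \cap \Gamma_k$ satisfies $\omega(T') \leq j < \chi(T')$. By the previous paragraph $T'$ is the whole of $\Gamma_k$, and $j=k$. Hence $\delta_j(X_\Gamma)>0$ if and only if $j \in S$.

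By Propositions~\ref{pro:formula} and~\ref{pro:complete}, it remains to check that the datum is separated. We verify the hypothesis of Lemma~\ref{lem:colour}(ii) for distinct vertices $v$ and $w$. If they are not adjacent in $\Gamma$, any maximal clique containing $w$ omits $v$. Suppose that they are adjacent. They then lie in the same $\Gamma_k$, and are not neighbours on the cycle. As the cycle has length at least five, one of the two neighbours of $v$ on the cycle, say $u$, is not a neighbour of $w$. Now $\{u,w\}$ is a clique of $\Gamma$, and any maximal clique containing it omits $v$.
\end{proof}

%----------------------------------------------------------------------
\section{Examples}
%----------------------------------------------------------------------

\begin{eg}
\label{eg:six}
We write out the sixfold in Theorem~\ref{thm:main}. Let $a$, $b$ and $c$ denote homogeneous coordinates on three copies of $\PP^2$, and let $f_1,f_2,f_3$ be general forms of bidegree $(2,2)$. Then $X$ is the cover of degree eight defined by
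\[
y_1^2 = f_1(b,c), \qquad y_2^2 = f_2(a,c), \qquad y_3^2 = f_3(a,b).
\]
A basis of $H^0(X,-K_X)$ consists of the $27$ monomials $a_ib_jc_l$ and the nine monomials $y_1a_i$, $y_2b_j$ and $y_3c_l$. These embed $X$ in $\PP^{35}$ as a variety of degree $8\cdot 90 = 720$. By \eqref{eq:sections},
\[
h^0(X,-2K_X) = 216 + 3\cdot 54 + 3\cdot 9 + 1 = 406.
\]
The last summand is spanned by $y_1y_2y_3$, and is the only one which does not consist of restrictions of quadrics. Thus $\delta_2(X)=1$, and $\delta_k(X)=0$ for all other $k$.

A general hyperplane section $Z$ of $X$ is a smooth Calabi--Yau fivefold. Since $H^1(X,-kK_X)=0$ for all $k \geq 0$, the section ring of $\cO_Z(1)$ is the quotient of the anticanonical ring of $X$ by an element of degree one. So $Z \subset \PP^{34}$ is linearly normal but not $2$-normal.
\end{eg}

\begin{eg}
Let $\Gamma$ be a graph without isolated vertices, let $\cC$ be its set of edges, and let $X$ be a cover of type $\cD(\Gamma,\cC)$. Then $\dim X = 2|\cC|$, and every subset of $[r]$ is $2$-admissible. By \eqref{eq:base} and \eqref{eq:sections}, the anticanonical ring of $X$ is generated in degrees one and two. On the other hand, for $k \geq 2$, Lemma~\ref{lem:colour} shows that the anticanonical embedding is $k$-normal if and only if $\Gamma$ is $k$-colourable. Taking $\Gamma$ to be complete, we see that a bound on the degrees of the generators of the anticanonical ring gives no bound, independent of the dimension, on the degrees in which normality fails.
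\end{eg}

\begin{eg}
The smallest imperfect graph is the pentagon $\Gamma = \Gamma_2$. Here $X_\Gamma$ is a cover of $(\PP^2)^5$ of degree $32$, and so has dimension ten. The only hole is the full vertex set, in degree two. The cokernel of the multiplication map is spanned by $y_1y_2y_3y_4y_5$, which corresponds to the vertex $(\tfrac12,\ldots,\tfrac12)$ of the polytope cut out by the edge inequalities of the pentagon.
\end{eg}

\begin{thebibliography}{99}

\bibitem{BDGM15}
M.~Beck, J.~Delgado, J.~Gubeladze, and M.~Micha{\l}ek, \emph{Very ample and Koszul segmental fibrations}, J. Algebraic Combin. \textbf{42} (2015).

\bibitem{BG02}
W.~Bruns and J.~Gubeladze, \emph{Semigroup algebras and discrete geometry}, in: Geometry of toric varieties, S\'emin. Congr. \textbf{6}, Soc. Math. France, 2002.

\bibitem{Chv75}
V.~Chv\'atal, \emph{On certain polytopes associated with graphs}, J. Combin. Theory Ser. B \textbf{18} (1975), 138--154.

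\bibitem{GP01}
F.~J. Gallego and B.~P. Purnaprajna, \emph{Some results on rational surfaces and Fano varieties}, J. Reine Angew. Math. \textbf{538} (2001), 25--55.

\bibitem{HH26}
C.~Haase and K.~Huang, \emph{Smooth $3$-polytopes}, arXiv:2612.37894.

\bibitem{IP99}
V.~A. Iskovskikh and Yu.~G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem{KP26}
M.~Kalck and N.~Pavic, \emph{Categorical absorptions of cone singularities}, with a joint appendix with Y.~Kawamata, arXiv:2607.25406.

\bibitem{KS58}
K.~Kodaira and D.~C. Spencer, \emph{A theorem of completeness for complex analytic fibre spaces}, Acta Math. \textbf{100} (1958), 281--294.

\bibitem{Kur65}
M.~Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, in: Proceedings of the Conference on Complex Analysis (Minneapolis, 1964), Springer, 1965, 142--154.

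\bibitem{LM17}
M.~Laso\'n and M.~Micha{\l}ek, \emph{Non-normal very ample polytopes -- constructions and examples}, Exp. Math. \textbf{26} (2017), 130--137.

\bibitem{Laz80}
R.~Lazarsfeld, \emph{A Barth-type theorem for branched coverings of projective space}, Math. Ann. \textbf{249} (1980), 153--162.

\bibitem{Oda08}
T.~Oda, \emph{Problems on Minkowski sums of convex lattice polytopes}, arXiv preprint, 2008.

\bibitem{Par91}
R.~Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem{Suz21}
F.~Suzuki, \emph{Birational superrigidity and K-stability of projectively normal Fano manifolds of index one}, Michigan Math. J. \textbf{70} (2021), 779--792.

\end{thebibliography}

\end{document}
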